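# Scaling violation in chiral models beyond the spherical limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading scaling violation in the magnetic equation of state is derived for three-dimensional $O(N)$ criticality at large but finite $N$. At $N=\infty$ the confluent correction is degenerate with analytic corrections. We separate them using the logarithms of the $1/N$ effective potential and obtain the large-$N$ limit of the universal confluent scaling function in closed form. It differs from the spherical-model expression by a term of order $N^0$. Consequently, the model-dependent crossing point found at $N=\infty$ moves to a universal position as the pion mass is lowered, and the universal ratios of correction amplitudes differ from their spherical values. The result covers the linear sigma model and the quark-meson model with meson fluctuations, with or without the Polyakov loop. For the quark-meson model at $N=\infty$ we also derive a bound that links a narrow crossover to a narrow scaling window.

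## I. Introduction

For massless up and down quarks, the chiral transition of QCD is expected to be continuous and to belong to the three-dimensional $O(4)$ class [1]. Physical quark masses turn it into a crossover. How much of the critical behavior survives is decided by the scaling violation in the magnetic equation of state.

The size of this violation is disputed. Lattice studies find approximate scaling at the physical point [2], with corrections below 10% for an improved order parameter [3]. Functional renormalization group calculations confine the critical region to pion masses of a few MeV [4,5]. They describe the violation by Wegner's confluent correction [6], with a separately fitted amplitude for each observable.

Almási, Tarnowski, Friman and Redlich [7] approached the problem analytically. They obtained the leading violation in the mean-field quark-meson (QM) model and in the linear sigma (LS) model at $N=\infty$, and treated the Polyakov loop extended (PQM) model numerically. They found that curves for different pion masses cross at model-dependent points. They also argued that the width of the transition and the scaling window can both be tuned to QCD. The $N=\infty$ crossover equation of state had been given in Ref. [8].

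At $N=\infty$, however, the confluent exponent equals one, so the universal correction cannot be told apart from analytic ones. The $1/N$ correction is known for the leading scaling function [9,10], and confluent amplitude ratios have been studied near four dimensions [11]. Abe and Hikami showed, for the specific heat, that degenerate exponents can make the large-$N$ limit singular [12]. Pelissetto and Vicari found such an effect at second order in the Callan-Symanzik function, where the degenerate terms could not be separated [13]. Lawrie and Lee expanded in the inverse quartic coupling at order $1/N$ and reported logarithms in the confluent series [14].

In this paper we carry out the separation for the full magnetic equation of state. We use the matching idea of Refs. [12,13] and the expansion variable of Ref. [14]. The central result is Eq. (27). We have not found it, or its consequences in Sec. IV, in earlier work. Our results are controlled at large $N$ and are not precision predictions for $N=4$.

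Section II fixes the form of the corrections to scaling. Section III contains the derivation and its checks. Section IV treats the crossing points, the amplitude ratios and the scaling window, and Sec. V concludes.

## II. Universality and corrections to scaling

Let $\phi$ be the order parameter, $H$ the external field and $t=(T-T_c)/T_c$. In the conventions of Ref. [7],

$$
h=\frac{H}{H_0h_0},\qquad x=\frac{\phi}{\phi_0h^{1/\delta}},\qquad z=\frac t\theta,\qquad \theta=t_0h^{1/\beta\delta}=\frac1{z_0}\Big(\frac H{H_0}\Big)^{1/\beta\delta}. \tag{1}
$$

Here $H_0=m_\pi^2f_\pi$ at the physical point. The scaling function $x=f_G(z)$ obeys $f_G(0)=1$ and $f_G\simeq(-z)^\beta$ for $z\to-\infty$. Thus $\theta$ measures the width of the crossover in reduced temperature.

Consider the effective potential $\Gamma(\phi,\tau)$, with $H=\partial\Gamma/\partial\phi$ and $\tau\propto t$. Up to terms independent of $\phi$, the renormalization group gives [6,15]

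$$
\Gamma=\Gamma_*+W+\mathcal A+\dots \tag{2}
$$

The scaling part $\Gamma_*$ is universal up to the normalizations of $\phi$ and $\tau$. The confluent term $W$ is universal up to one further amplitude. The analytic term arises from the nonlinear scaling fields $\tilde\phi^2=\phi^2(1+c_\phi\tau)$ and $\tilde\tau=\tau(1+c_\tau\tau)$:

$$
\mathcal A=\tau\,(c_\phi\,\phi^2\partial_{\phi^2}+c_\tau\,\tau\partial_\tau)\,\Gamma_* . \tag{3}
$$

With $D=(1+\eta)\phi^2\partial_{\phi^2}+\nu^{-1}\tau\partial_\tau$, the three terms satisfy

$$
D\Gamma_*=3\Gamma_*,\qquad DW=(3+\omega)W,\qquad D\mathcal A=(3+\nu^{-1})\mathcal A . \tag{4}
$$

For $N\to\infty$ the last two eigenvalues tend to 4. Those of the omitted terms, including the regular term in $H^2$, tend to 5 or more. Hence, with $\Delta=\omega\nu$,

$$
x=f_G(z)+a\,\theta^\Delta f_W(z)+\theta f_A(z)+o(\theta). \tag{5}
$$

The function $f_W$ is universal, while $a$ and $f_A$ are not.

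We rely on the two premises of the usual $1/N$ calculation of critical exponents. Equation (2) holds at finite $N$, and its terms have $1/N$ expansions that can be matched to the diagrammatic one.

## III. Magnetic equation of state with meson fluctuations

### A. Chiral models at $N=\infty$

We consider the action

$$
S_E=\int d^4x\,\Big[\tfrac12(\partial\Phi)^2+\tfrac N4\,U\big(4\Phi^2/N,\,T\big)-\tfrac{\sqrt N}2H\sigma\Big], \tag{6}
$$

where $\Phi=(\sigma,\pi_i)$ and $\phi=2\langle\sigma\rangle/\sqrt N$. The LS model has $U(\rho)=m^2\rho/2+\lambda\rho^2/4$.

For the QM and PQM models, $U(\sigma^2,T)$ is the mean-field potential at $H=0$, with the Polyakov loop at its stationary value. The quark loop thus enters as a local potential for the fluctuating mesons. This defines the two models in what follows. Related large-$N$ treatments are given in Ref. [16].

Introduce $\rho=4\Phi^2/N$ by a Lagrange multiplier $M^2$ and integrate over the pions. The saddle point, which is exact at $N=\infty$ [17], is

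$$
H=M^2\phi,\qquad M^2=2U'(\rho,T),\qquad \rho=\phi^2+4\,\mathrm{Tr}\,G , \tag{7}
$$

where primes denote $\rho$ derivatives. In the scheme of Ref. [7], with renormalization scale $\mu$ and $L=\ln(4\pi T/\mu)-\gamma_E$,

$$
4\,\mathrm{Tr}\,G=\frac{T^2}3+\frac{\mu^2}{4\pi^2}-\frac{TM}\pi+\frac{LM^2}{2\pi^2}+O(M^4). \tag{8}
$$

We assume a continuous transition. It occurs where $U'(\rho_c,T_c)=0$, with $\rho_c=T_c^2/3+\mu^2/4\pi^2$. At this point define $a_1=2T\partial_TU'$ and $b=2U''>0$.

Let $\rho=R(M^2,T)$ solve the second of Eqs. (7), and write

$$
R(0,T)-\frac{T^2}{3}-\frac{\mu^2}{4\pi^2}=-\kappa t\,(1+kt+\dots).
$$

Since $\partial R/\partial M^2=1/b$ and $T\partial_TR=-a_1/b$ at the critical point, the last of Eqs. (7) becomes

$$
\phi^2+\kappa t(1+kt)=\frac{T_c(1+t)}\pi M+\frac{M^2}{\lambda_T}+\dots, \tag{9}
$$

$$
\kappa=\frac{2T_c^2}3+\frac{a_1}b,\qquad \frac1{\lambda_T}=\frac1b-\frac L{2\pi^2}. \tag{10}
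$$

We take $\kappa$ and $\lambda_T$ to be positive.

Now put $\phi^2=\kappa\theta x^2$, $(\kappa\theta)^{5/2}=T_c^2H/\pi^2$ and $y=x^{-1/2}$. Then

$$
x^2+z=y+\theta\,(Ay^2+zy-kz^2)+O(\theta^2), \tag{11}
$$

$$
A=\frac{\pi^2\kappa}{\lambda_TT_c^2},\qquad z_0=\kappa\Big(\frac{\pi^2}{T_c^2H_0}\Big)^{2/5}. \tag{12}
$$

In the LS model $k=1/2$ and $A=-\alpha/2$, with $\alpha$ as defined in Ref. [7]. Squaring Eq. (11) then gives the equation of state of that work.

A small term added to the right side of $x^2+z=y$ shifts $x$ by that term times

$$
S(z)=\frac{2x^{3/2}}{1+4x^{5/2}} . \tag{13}
$$

The three structures $y^2$, $zy$ and $z^2$ all carry the same power of $\theta$. The $N=\infty$ solution therefore cannot show which combination is $f_W$.

### B. The potential at order $1/N$

Since $f_W$ is universal, we may compute it in the three-dimensional quartic theory,

$$
S_3=\int d^3r\,\Big[\tfrac12(\nabla\Phi)^2+\frac{(\Phi^2+N\tau)^2}{4N\ell}\Big]. \tag{14}
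$$

The length $\ell$ is the inverse coupling. For this theory we set $\langle\Phi_1\rangle=\sqrt N\phi$ and write the potential per component as $\Gamma=\Gamma_0+\Gamma_1/N+\dots$.

Replace the interaction by $\frac12\Sigma(\Phi^2+N\tau)-\frac14N\ell\Sigma^2$, with an auxiliary field $\Sigma$. At the saddle point $\Sigma=M^2$,

$$
\Gamma_0=\frac{M^2}2(\phi^2+\tau)-\frac{\ell M^4}4-\frac{M^3}{12\pi},\qquad \phi^2+\tau=\frac M{4\pi}+\ell M^2 . \tag{15}
$$

Gaussian fluctuations of $\Sigma$ and $\Phi_1$ give the standard correction [17,18]

$$
\frac12\int\frac{d^3p}{(2\pi)^3}\ln\Big[\ell+\Pi(p)+\frac{2\phi^2}{p^2+M^2}\Big],\qquad \Pi(p)=\frac{\arctan(p/2M)}{4\pi p}.
$$

Define $1+X=8p\,[\Pi+2\phi^2/(p^2+M^2)]$. At large $p$,

$$
X=\frac{16s_1}p+\frac{16s_3}{p^3}+O(p^{-5}),\qquad s_1=\phi^2-\frac M{4\pi}=\ell M^2-\tau,\qquad s_3=\frac{M^2}3(\phi^2-4s_1). \tag{16}
$$

Apart from a constant, the ultraviolet divergence is linear in $s_1$. Because $\partial_\tau\Gamma_0=M^2/2$, it is absorbed by a shift of $\tau$ and a $\phi$-independent term. With $\tau=0$ at the critical point, the finite result is

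$$
\Gamma_1=\frac1{4\pi^2}\int_0^\infty dp\,p^2\Big[\ln\Big(1+\frac X{1+8\ell p}\Big)-\frac{16s_1}{p\,(1+8\ell p)}\Big]. \tag{17}
$$

Let $\epsilon=(\phi^4+\tau^2)^{1/2}$, so that $M$, $\phi^2$ and $\tau$ are all $O(\epsilon)$. We need Eq. (17) through order $\epsilon^4$. Split the integral at a scale $\Lambda$ with $\epsilon\ll\Lambda\ll1/\ell$.

The region $p>\Lambda$ gives a polynomial in $s_1$ and $s_3$, with no logarithm of $\epsilon$. For $p<\Lambda$ the logarithm in the integrand expands as

$$
\ln(1+X)+8\ell p\,\big[(1+X)^{-1}-1\big]+O(\ell^2p^2).
$$

The $O(\ell^2)$ remainder and the subtraction in Eq. (17) add only polynomials and terms of order $\epsilon^5\ln\epsilon$.

At fixed $M/\epsilon$ and $\phi^2/\epsilon$, the function $X$ depends only on $p/\epsilon$. The two displayed terms therefore integrate to homogeneous functions plus $K\ln(\Lambda/\epsilon)$. Here $K$ is the coefficient of $p^{-3}$ in their large-$p$ expansion:

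$$
K=16s_3+\frac{(16s_1)^3}3+8\ell\,\big[512\,s_1s_3+(16s_1)^4\big]. \tag{18}
$$

Through order $\epsilon^4$, Eq. (16) gives

$$
\begin{aligned}
16s_3&=\tfrac{16}3M^2(\phi^2+4\tau-4\ell M^2),\\
\tfrac13(16s_1)^3&=-\tfrac{4096}3\tau^3+4096\,\ell\tau^2M^2,\\
4096\,\ell s_1s_3&=-\tfrac{4096}3\,\ell\tau M^2(\phi^2+4\tau).
\end{aligned}
$$

The term $\ell s_1^4$ is independent of $\phi$ at this order. Put $\zeta=8/(3\pi^2N)$ and drop $\phi$-independent terms. We obtain

$$
\frac{\Gamma_1}N=\frac\zeta2M^2\big[\phi^2+4\tau-4\ell M^2-256\,\ell\tau(\phi^2+\tau)\big]\ln\frac1\epsilon+\dots \tag{19}
$$

The dots stand for homogeneous terms of degree three and four, and for $O(\epsilon^5\ln\epsilon)$.

### C. The confluent scaling function

Let $Y=\phi^2+\tau$ and $M_0=4\pi Y$. The parts of $\Gamma_0$ of degree three and four are $8\pi^2Y^3/3$ and $-\ell M_0^4/4$. Hence, at leading order,

$$
\Gamma_*=\frac{8\pi^2}3Y^3,\qquad W+\mathcal A=-\frac{\ell M_0^4}4,\qquad \mathcal A=\frac{\tau M_0^2}2(c_\phi\phi^2+c_\tau\tau). \tag{20}
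$$

Write $D=D_0+D_1$, with $D_0=\phi^2\partial_{\phi^2}+\tau\partial_\tau$ and $D_1=O(1/N)$. The operator $D_0-n$ annihilates homogeneous terms of degree $n$, and $D_0\ln(1/\epsilon)=-1$. Stationarity of $\Gamma_0$ in $M$ gives

$$
D_1\Gamma_0=\tfrac12M^2\big[\eta\phi^2+(\nu^{-1}-1)\tau\big].
$$

At degree three, the condition $(D-3)\Gamma_*=0$ and Eq. (19) yield

$$
\eta=\zeta,\qquad \nu^{-1}=1+4\zeta .
$$

With these values, $D_1\Gamma_0$ cancels the first two terms of Eq. (19) also at degree four. What remains at order $1/N$ is

$$
(D-4)(W+\mathcal A)=2\zeta\ell M_0^4+128\,\zeta\ell\,\tau M_0^2Y . \tag{21}
$$

By Eqs. (4) and (20), the same quantity equals

$$
(\omega-1)W+(\nu^{-1}-1)\mathcal A=(1-\omega)\frac{\ell M_0^4}4+(\nu^{-1}-\omega)\mathcal A . \tag{22}
$$

Setting $\tau=0$ gives $\omega=1-8\zeta$. Then $\nu^{-1}-\omega=12\zeta$, and the remaining terms give

$$
c_\phi=c_\tau=\frac{64}3\,\ell,\qquad \Delta=1-\frac{32}{\pi^2N}. \tag{23}
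$$

The factor $1/N$ has cancelled between the logarithm and the splitting of the exponents. The analytic corrections are thus of order $N^0$, although they are invisible in Eq. (15). In particular, the bare mass of the continuum quartic theory is not an exact scaling field, a question left open in Ref. [13].

Subtracting $\mathcal A$ in Eq. (20), we find

$$
W=-64\pi^4\ell\,Y^3\Big(Y+\frac{8\tau}{3\pi^2}\Big).
$$

The equation of state that follows from $\Gamma_*+W$ is

$$
\frac H\phi=16\pi^2Y^2\Big[1-32\pi^2\ell\Big(Y+\frac{2\tau}{\pi^2}\Big)\Big]. \tag{24}
$$

Measure $\phi^2$ and $\tau$ in units of $(H/16\pi^2)^{2/5}$, and let $\hat a=16\pi^2\ell\,(H/16\pi^2)^{2/5}$. To first order, Eq. (24) reads

$$
x^2+z=y+\hat a\Big(y^2+\frac2{\pi^2}zy\Big). \tag{25}
$$

Using Eq. (13) and $z=y-x^2$, the universal confluent function is

$$
\lim_{N\to\infty}f_W(z)=\frac{2\sqrt x}{1+4x^{5/2}}\Big[1+\frac2{\pi^2}\big(1-x^{5/2}\big)\Big],\qquad z=x^{-1/2}-x^2 . \tag{26}
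$$

The spherical model suggests the same expression without the term in $2/\pi^2$.

We now return to the models (6). For arbitrary $c_\phi$ and $c_\tau$, the term $\mathcal A$ adds

$$
-\tfrac32c_\phi\,zy+(c_\phi-c_\tau)z^2
$$

to the right side of Eq. (25), in the same units. It never produces $y^2$. The coefficient of $y^2$ in Eq. (11) must therefore be the confluent amplitude, and the rest of Eq. (11) fixes $f_A$. This gives

$$
\boxed{\;x=f_G(z)+S(z)\Big\{A\,\theta^\Delta\Big(y^2+\frac{2zy}{\pi^2}\Big)+\theta\Big[\Big(1-\frac{2A}{\pi^2}\Big)zy-kz^2\Big]\Big\}+o(\theta)\;} \tag{27}
$$

Here $f_G$, $\Delta$ and the scaling variables are those of the finite-$N$ theory. The quantities $S$ and $y$ are evaluated on the curve $z=x^{-1/2}-x^2$. The coefficients of $\theta^\Delta$ and $\theta$ have $O(1/N)$ corrections at fixed $z$.

Sending $N\to\infty$ at fixed $H$ recovers Eq. (11). Sending $H\to0$ first leaves only the universal term. The two limits do not commute.

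### D. Checks

Three terms of Eq. (18) enter the result, and each can be tested separately.

The term $16s_3$ gave $\eta$, $\nu$ and $\omega$. They agree with the known $1/N$ exponents [13,19].

The term in $s_1^3$ also has a $\phi$-independent part. If we keep it, applying $D-3$ to the degree-three potential gives $128\zeta\tau^3$. Since $(D-3)\tau^3=12\zeta\tau^3$, the potential contains a regular part $\frac{32}3\tau^3$. At $H=0$ the singular part is then $\frac13(8\pi^2-32)\tau^3$ above $T_c$ and $\frac{32}3|\tau|^3$ below it. Their ratio is $\pi^2/4-1\simeq1.47$, the known anomalous amplitude ratio of the specific heat [10,12].

The term in $s_1s_3$ is tested by a different diagram. On the coexistence line, where $M=0$ and $\phi^2=-\tau$, the pion self-energy at momentum $\mathbf k$ is

$$
\frac2N\int\frac{d^3p}{(2\pi)^3}\,\frac1{|\mathbf p+\mathbf k|^2}\Big[\ell+\frac1{8p}+\frac{2\phi^2}{p^2}\Big]^{-1}.
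$$

The angular average of $|\mathbf p+\mathbf k|^{-2}$ is $p^{-2}+\mathbf k^2/3p^4+\dots$. The wave function factor is therefore

$$
Z=1+\zeta\int_0^\infty\frac{dp}p\,\frac1{1+8\ell p+16\phi^2/p}=1+\zeta\,(1-256\,\ell\tau)\ln\frac1\epsilon+\dots
$$

On the other hand, $Z=\rho_s/N\phi^2$, where $\rho_s$ is the stiffness. Scaling thus requires

$$
Z\propto|\tau|^{-\eta\nu}\big(1+c_\phi\tau+c'|\tau|^\Delta\big).
$$

Since $Z=1$ at $N=\infty$, the two corrections cancel at that order. At order $1/N$ they leave $-12\zeta c_\phi\tau\ln(1/\epsilon)$. Comparison gives $c_\phi=64\ell/3$, as in Eq. (23).

## IV. Model dependence of the scaling violation

### A. Crossing points

Let $q=z/y=1-x^{5/2}$, which increases from $-\infty$ to 1 along the scaling curve, and let $r=\theta^{1-\Delta}$. The violation in Eq. (27) vanishes where

$$
A\Big(1+\frac{2q}{\pi^2}\Big)+r\Big[\Big(1-\frac{2A}{\pi^2}\Big)q-kq^2\Big]=0 . \tag{28}
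$$

A root $q<1$ corresponds to the point

$$
(z,x)=\big(q(1-q)^{-1/5},\,(1-q)^{2/5}\big).
$$

At $N=\infty$ one has $r=1$ for every pion mass, which is why the crossing appears fixed. At finite $N$, $r$ tends to zero with $H$. The only root that stays finite is $q=-\pi^2/2$. It is a simple root, so it persists for sufficiently large $N$. Up to $O(1/N)$, the limiting crossing point is

$$
z_*=-\frac{\pi^2}2\Big(1+\frac{\pi^2}2\Big)^{-1/5}\simeq-3.46,\qquad x_*=\Big(1+\frac{\pi^2}2\Big)^{2/5}\simeq2.04 . \tag{29}
$$

It is independent of the meson potential, the quarks and the Polyakov loop.

As an example, the LS model with $m_\sigma=400$ MeV has $A\simeq0.17$. For $r=1$, Eq. (28) gives $(-0.15,1.06)$, the point reported in Ref. [7]. The crossing moves to $(-0.83,1.31)$ at $r=0.1$ and to $(-2.21,1.72)$ at $r=0.01$. This drift is slow at large $N$, where $r=\theta^{32/\pi^2N}$.

### B. Universal amplitude ratios

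We define the confluent amplitudes of the order parameter at $T_c$ and of the pseudocritical temperature $T_p$ by

$$
\phi\propto H^{1/\delta}(1+a_c\theta^\Delta),\qquad T_p-T_c\propto H^{1/\beta\delta}(1+a_p\theta^\Delta).
$$

At $H=0$, the susceptibility $\chi$ and the correlation length $\xi$ above $T_c$, and the stiffness below it, carry factors $1+a_i|t|^\Delta$ with $i=\chi,\xi,\rho$.

Let $c=2/\pi^2$. Equation (25) at $z=0$ gives $a_c=2A/5$. For large $z$ it gives $y=z-\hat a(1+c)z^2$. Since $\chi\propto y^{-2}$ there, $a_\chi=2A(1+c)$.

The quantities $\xi$ and $\rho_s$ do not involve the normalization of $\phi$. Equation (15) gives $\xi^{-1}=4\pi\tau(1-16\pi^2\ell\tau)$ and $\rho_s=N|\tau|$. We remove the analytic correction by substituting $\tau=\tilde\tau(1-64\ell\tilde\tau/3)$, and identify $16\pi^2\ell\tau$ with $At$. The result is

$$
a_\xi=A\Big(1+\frac4{3\pi^2}\Big),\qquad a_\rho=\frac{4A}{3\pi^2}.
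$$

For $T_p$, differentiating Eq. (24) at fixed $\tau$ gives

$$
\chi^{-1}\propto x^{-1}+4x^{3/2}+4\hat a\,\big[c\,x^{7/2}-(2+c)\,x\big].
$$

The minimum lies at $x^{5/2}=1/6$, shifted by $\delta x=\frac85\big(2+\frac{5c}{12}\big)\hat a\,x^3$. Inserting this in Eq. (25), the peak of $\chi$ is at

$$
z_p=\tfrac56\,6^{1/5}\Big[1+\tfrac23\,6^{1/5}\big(1+\tfrac43c\big)\hat a\Big].
$$

Table I collects the ratios. The last row relates the correction to the chiral extrapolation of $T_p$ to the amplitude measured at $T_c$, which is the one fitted in Ref. [4].

**Table I.** Universal ratios of confluent amplitudes. The spherical values follow if the $M^2$ term of the gap equation is taken as the whole confluent correction.

| Ratio | Spherical model | Limit $N\to\infty$ |
|---|---|---|
| $a_\chi/a_c$ | $5$ | $5\,(1+2/\pi^2)\simeq6.01$ |
| $a_\xi/a_c$ | $5/2$ | $\frac52\,[1+4/(3\pi^2)]\simeq2.84$ |
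| $a_\rho/a_c$ | $0$ | $10/(3\pi^2)\simeq0.34$ |
| $a_p/a_c$ | $\frac53\,6^{1/5}\simeq2.38$ | $\frac53\,6^{1/5}\,[1+8/(3\pi^2)]\simeq3.03$ |

### C. Scaling window and nonuniversal parameters

We finally work at $N=\infty$ and ask whether the width and the window can be tuned independently. At $T_c$ the analytic terms vanish, and Eqs. (11) and (12) give

$$
x-1\simeq\frac25\Big(\frac H{H_W}\Big)^{2/5},\qquad H_W=\Big(\frac{T_c}\pi\Big)^3\lambda_T^{5/2},\qquad h_0=\frac{\pi^2\phi_0^5}{H_0T_c^2}. \tag{30}
$$

Once meson fluctuations are included, $h_0$ is thus fixed by $T_c$ for every potential $U$. A sixth-order coupling affects the window at $T_c$ only through the curvature $b$.

The same curvature controls the width. Let $z_0^{\rm LS}=\frac23(\pi^4T_c^6/H_0^2)^{1/5}$ be the LS value at the same $T_c$. Equations (10) and (12) give $z_0/z_0^{\rm LS}=1+3a_1/(2bT_c^2)$. For $a_1>0$ we can eliminate $b$, and the leading violation becomes

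$$
x-1\simeq\frac{4\pi^2}{15z_0^{\rm LS}}\Big[\frac{2T_c^2}{3a_1}\Big(\frac{z_0}{z_0^{\rm LS}}-1\Big)-\frac L{2\pi^2}\Big]\Big(\frac H{H_0}\Big)^{2/5}. \tag{31}
$$

In the QM model at zero chemical potential, only the thermal quark loop contributes to $a_1$. With Yukawa coupling $g$ and Fermi distribution $n$, it adds

$$
\frac{2N_cN_fg^2}{\pi^2}\int_0^\infty dp\,p^2\,\frac{n(E)}E,\qquad E=\sqrt{p^2+g^2\rho},
$$

to $2U'$. Hence

$$
a_1=\frac{2N_cN_fg^2}{\pi^2T_c}\int_0^\infty dp\,p^2\,n(1-n)\le\frac{N_cN_fg^2T_c^2}3 .
$$

The inequality holds because $n(1-n)$ decreases with $E$, and $E\ge p$. For any temperature-independent meson potential, the leading violation at $T_c$ is therefore at least

$$
\frac{4\pi^2}{15z_0^{\rm LS}}\Big[\frac2{N_cN_fg^2}\Big(\frac{z_0}{z_0^{\rm LS}}-1\Big)-\frac L{2\pi^2}\Big]\Big(\frac H{H_0}\Big)^{2/5}. \tag{32}
$$

Take $T_c=132$ MeV, $\mu=138$ MeV, $g=300/93$ and $N_cN_f=6$, so that $z_0^{\rm LS}=1.85$. Following Ref. [7], we compare $z_0$ directly with lattice values.

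For $z_0=27.27$, the smaller lattice value quoted there, the bound is $0.49\,(m_\pi/m_\pi^{\rm phys})^{4/5}$. The leading violation then exceeds 5% already for $m_\pi\gtrsim8$ MeV. No choice of meson couplings gives both this width and a window that reaches the physical point.

Conversely, a leading violation below 10% at the physical point requires $z_0\lesssim11.5$. A more recent lattice value [20] corresponds to $z_0\approx10$ in this normalization and is not excluded.

In the PQM model Eq. (31) still holds. There $a_1$ includes the temperature dependence of the Polyakov loop, so the bound (32) need not apply.

## V. Conclusion

We have determined the leading scaling violation of the magnetic equation of state at large but finite $N$, for a class of chiral models that includes quarks, the Polyakov loop and meson fluctuations. The $1/N$ logarithms split the violation found at $N=\infty$ into a universal confluent part and an analytic part, Eq. (27).

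The confluent function (26) differs from the spherical expression at leading order. It has a zero, which is the universal limit of the crossing points, and it fixes the amplitude ratios of Table I. In the QM model at $N=\infty$, the width of the crossover limits the scaling window through Eq. (32).

We have not obtained the $O(1/N)$ correction to $f_W$, which requires the logarithms at order $1/N^2$. Whether $f_W$ has a zero for $N=4$ therefore remains open. One conclusion does carry over, because $\Delta\approx0.6<1$ for $O(4)$ [21]. For a nonzero confluent amplitude, crossing points can accumulate in the chiral limit only at zeros of the universal function $f_W$.
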